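\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fl}{\mathbb{F}_{\ell}}
\newcommand{\Zl}{\mathbb{Z}_{(\ell)}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\bH}{\overline{H}}
\newcommand{\Rd}{R(G)_{\mathrm{diff}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
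\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Types and the Paley--Wiener theorem mod $\ell$]{Multiplicities of types and the trace Paley--Wiener theorem for mod-$\ell$ representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group over a non-archimedean local field of residue characteristic $p$, and $C$ an algebraically closed field of characteristic $\ell\notin\{0,p\}$. We show that an $\ell$-integral additive invariant of finite-length $C$-representations is an $\ell$-integral combination of multiplicities of types exactly when it has bounded level and is unchanged by unramified twists of inducing data. Induction and conjugation account for all relations among these multiplicities. We also prove a trace Paley--Wiener theorem for every $\ell\neq p$: each good form becomes a trace when raised to an explicit power of $\ell$, and this power cannot be lowered in general.
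\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field whose residue field has $q$ elements and characteristic $p$. Let $G=\bG(F)$ for a connected reductive $F$-group $\bG$. Fix an algebraically closed field $C$ of characteristic $\ell\notin\{0,p\}$, and let $R(G)$ be the Grothendieck group of smooth $C$-representations of $G$ of finite length. For a compact open subgroup $U$ and an irreducible representation $\tau$ of $U$, write $m_\tau(\pi)$ for the multiplicity of $\tau$ as a composition factor of $\pi|_U$.

The character of $\pi$ takes values in $C$, while the $m_\tau(\pi)$ are integers. Tsai \cite{Tsa25} uses this to give $\pi$ a local character expansion with rational coefficients when $p$ is very large. Each of his coefficients $c_{\cO}(\pi,\psi)$ is a rational combination of multiplicities of degenerate Moy--Prasad types. The relations among multiplicities that drive his proof come from conjugating a type and from inducing it to a larger compact group. This raises two questions. Which invariants of $\pi$ can be computed from multiplicities of types? Are there any other relations, or congruences, among the multiplicities? We answer both, over $\Q$ and $\ell$-integrally, for all $G$, $p$ and $\ell$.

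A {\bf form} is a homomorphism $\Phi$ from $R(G)$ to an abelian group such that, for some compact open pro-$p$ subgroup $K$, we have $\Phi(\pi)=0$ for all irreducible $\pi$ with $\pi^K=0$. We then say that $\Phi$ has {\bf level} $K$. For a Levi subgroup $L$, let $\Psi_L$ be the torus of unramified characters of $L$ and $i_L:R(L)\to R(G)$ the normalized parabolic induction. Let $\Rd\subset R(G)$ be generated by the differences
\[
i_L(\sigma\otimes\chi)-i_L(\sigma),\qquad \sigma\in R(L),\ \chi\in\Psi_L,
\]
for all $L$, including $L=G$. A form is {\bf rigid} if it vanishes on $\Rd$. Each $m_\tau$ is a rigid form, by Mackey's formula.

Let $K_0(U)$ be the Grothendieck group of finite-dimensional projective smooth $C$-representations of $U$. Put
\[
\cK(G):=\Big(\bigoplus_{U}K_0(U)\Big)\Big/\big\langle\,[P]-[\Ind_U^{U'}P],\ \ [P]-[{}^gP]\,\big\rangle,
\]
where $U\subset U'$ run over compact open subgroups and $g$ runs over $G$. Sending $P$ to the form $\pi\mapsto\dim_C\Hom_U(P,\pi)$ defines a homomorphism $m$ on $\cK(G)$. It sends the projective cover of $\tau$ to $m_\tau$. Our first theorem is

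\begin{theorem}\label{thm:main} The map $m$ induces an isomorphism
\[
\cK(G)\otimes\Zl\ \xrightarrow{\ \sim\ }\ \{\text{rigid forms }R(G)\to\Zl\}.
\]
The same holds with $\Q$ or $\Fl$ in place of $\Zl$.
\end{theorem}

Dually, it says exactly what the multiplicities remember of a representation.

\begin{corollary}\label{cor:num} Let $\pi\in R(G)$ and $j\ge1$.
\begin{enumerate}
\item All $m_\tau(\pi)$ vanish if and only if $N\pi\in\Rd$ for some integer $N$ prime to $\ell$.
\item All $m_\tau(\pi)$ are divisible by $\ell^j$ if and only if $\pi\in\ell^jR(G)+\Rd$.
\end{enumerate}
\end{corollary}

Our second theorem treats forms that vary with $\chi$. A form $\Phi:R(G)\to C$ is {\bf good} if $\chi\mapsto\Phi(i_L(\sigma\otimes\chi))$ is a regular function on $\Psi_L$ for all $L$ and $\sigma\in R(L)$. It is a {\bf trace} if $\Phi(\pi)=\tr\pi(f)$ for some $f$ in the Hecke algebra of $G$. Traces are good. Since $C$ has characteristic $\ell$, the pointwise power $\Phi^\ell$ of a good form is again a good form. Let $L^0\subset L$ be generated by the compact subgroups, let $Z(L)$ be the center, and let $N_G$ be the least common multiple of the exponents of the finite groups $L/Z(L)L^0$.

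\begin{theorem}\label{thm:PW} Let $\ell^a$ be the largest power of $\ell$ dividing $N_G$. For every good form $\Phi$, the form $\Phi^{\ell^a}$ is a trace. In particular, if $\ell\nmid N_G$ then the traces are exactly the good forms.
\end{theorem}

For complex coefficients, the equality of traces and good forms is the trace Paley--Wiener theorem of Bernstein, Deligne and Kazhdan \cite{BDK86}. The complex prototype of the rational case of Theorem \ref{thm:main} goes back to Dat \cite{Dat00}. Ciubotaru and He \cite[Theorem 6.1]{CH21} treated the Paley--Wiener theorem in characteristic $\ell$ when $\ell$ does not divide the order of the relative Weyl group, and the notion of rigidity is taken from their work. That restriction is still present in the recent paper of He \cite[\S1.2]{He26}, which determines the {\it kernel} of the trace map for all $\ell\neq p$. The injectivity in Theorem \ref{thm:main} over $\Fl$ is essentially contained in He's result. What we add is the surjectivity for all $\ell$, the statements over $\Zl$ and $\Q$, and Theorem \ref{thm:PW}.

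The classical proofs divide by orders of Weyl groups. We use instead Brauer's $\ell$-th power map on the cocenter, which allows surjectivity to be tested at one point of the spectrum of the Bernstein center at a time. In \S\ref{sec:add} we return to local character expansions.

\begin{remark} The exponent in Theorem \ref{thm:PW} is needed even for some groups with trivial relative Weyl group. So \cite[Theorem 6.1]{CH21}, in the form recalled in \cite[\S1.2]{He26}, requires a correction for such groups; see Remark \ref{rmk:sharp}. For split $\bG$ every prime factor of $N_G$ divides the order of the Weyl group, and there is no discrepancy.
\end{remark}

\section{Hypotheses and conventions}\label{sec:conv}

We make no assumption on $p$, on the characteristic of $F$, or on the ramification of $\bG$. Fix a square root of $q$ in $C$, and let $\bW$ be the ring of Witt vectors of $C$.

Fix a maximal split torus, with relative Weyl group $W$ and real cocharacter space $\fa$, and give $\fa$ a $W$-invariant inner product. Levi subgroups are assumed to contain this torus. For a Levi subgroup $L$, let $\fa_L$ be the subspace fixed by its Weyl group $W_L$, and $\pr_L:\fa\to\fa_L$ the orthogonal projection. Then $\Lambda_L:=L/L^0$ is a lattice in $\fa_L$, and $\Psi_L$ has coordinate ring $C[\Lambda_L]$. For $L\subset M$ the natural map $\Lambda_L\to\Lambda_M$ is $\pr_M$. We write $i_P$ and $r_P$ for the normalized induction and Jacquet functors, and abbreviate $\sigma\otimes\chi$ to $\sigma\chi$. The geometric lemma holds over $C$ \cite[II.2]{Vig96}. The class of $i_P(\sigma)$ in $R(G)$ does not depend on the parabolic subgroup $P$ with given Levi factor \cite[\S4]{Dat09}.

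For a $\Z[1/p]$-algebra $B$, let $H_B$ be the Hecke algebra of $G$ over $B$ and $H_B(G,K)$ the subalgebra of $K$-bi-invariant elements. The cocenter $\bH_B=H_B/[H_B,H_B]$ is also the module of coinvariants of $H_B$ under conjugation. Thus an invariant open and closed subset $X\subset G$ cuts out a direct summand $\bH_B(X)$.

Fix a faithful algebraic representation of $\bG$. For $g\in G$ let $\nu(g)$ be the largest absolute value of the valuation of an eigenvalue of $g$. This is a locally constant class function with $\nu(g^\ell)=\ell\nu(g)$. Put $G_t=\nu^{-1}(t)$. Then $G_0$ is the union of the compact open subgroups.

We use the following known results. Here $\fZ$ is the center of the category of smooth $C$-representations of $G$, and $K$ is any compact open pro-$p$ subgroup.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} (\cite{DHKM24}) If $V$ is a finitely generated representation, the image of $\fZ$ in $\operatorname{End}_G(V)$ is a finitely generated $C$-algebra, over which $V^K$ is finite. This result rests on the work of Fargues and Scholze.

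\item\label{F2} (\cite{DHKM24}, \cite{Dat09}) The functor $i_P$ is left adjoint to $r_{\bar P}$, where $\bar P$ is opposite to $P$, and it preserves finite generation. If $\sigma$ is irreducible, then $i_P(\sigma\chi)$ is irreducible for $\chi$ in a non-empty Zariski open set.

\item\label{F3} (\cite[\S2.2]{CH21}, given \ref{F2}) If $P$ has Levi factor $M$ and $\Phi$ is a trace on $R(M)$, then $\Phi\circ r_P$ is a trace on $R(G)$.

\item\label{F4} (Decomposition by depth; \cite[II.5]{Vig96}, \cite[Appendice]{Dat09}) Given $K$, there are an idempotent $e$ in the center of the category of smooth $\Z[1/p][G]$-modules and a compact open pro-$p$ subgroup $K'$ with the following property. For every $V$, the element $e$ is the identity on $V^K$, and $eV$ is generated by its $K'$-fixed vectors.

\item\label{F5} (\cite[Theorem 11 and Proposition 21]{He18}; see also \cite[\S1.4]{He26}) There are a decreasing neighborhood basis $(I_n)_{n\ge1}$ of compact open pro-$p$ subgroups and finitely many compact open subgroups $U_i\supset I_1$ with the following property. For every $f\in H_B(G,I_n)$, the component of $f$ in $\bH_B(G_0)$ lies in the sum of the images of the algebras $H_B(U_i,I_n)$.
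\end{enumerate}

We record two consequences. First, \ref{F1} bounds $\dim\pi^K$ for irreducible $\pi$. Bernstein's argument then confines the $K$-bi-invariant matrix coefficients of cuspidal representations to a fixed set that is compact modulo the center. Hence, up to unramified twist, only finitely many irreducible cuspidal representations have non-zero $K$-fixed vectors.

Second, let $\sigma$ be an irreducible representation of $L$ and put $V=i_P(\sigma\otimes C[\Lambda_L])$. Each $V^K$ is a free $C[\Lambda_L]$-module of finite rank. By \ref{F2}, an element of $\fZ$ acts by a scalar on a dense set of fibers of $V$. So $\fZ$ acts on $V$ through a homomorphism
\begin{equation}\label{eq:center}
\fZ\longrightarrow C[\Lambda_L].
\end{equation}
It is finite, by \ref{F1} and \ref{F2}.

\section{Some Frobenius-linear algebra}

Both theorems will rely on the following finiteness statement, which is proved in \S\ref{sec:main}.

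\begin{proposition}\label{prop:main} For every compact open pro-$p$ subgroup $K$ there are finitely many pairs $(L_j,\sigma_j)$, with $\sigma_j$ an irreducible representation of a Levi subgroup $L_j$, such that every irreducible $\pi$ with $\pi^K\neq0$ equals $i_{L_j}(\sigma_j\chi)$ for some $j$ and some $\chi\in\Psi_{L_j}$.
\end{proposition}

The next lemma is a form of the principle that Frobenius modules, up to nilpotence, are controlled by their fibers; see B\"ockle--Pink \cite{BP09} and Bhatt--Lurie \cite{BL19}. We include a proof.

\begin{lemma}\label{lem:nil} Let $Z$ be a finitely generated commutative $C$-algebra, $Q$ a finite $Z$-module, and $\varphi:Q\to Q$ an additive map with $\varphi(zy)=z^\ell\varphi(y)$. Let $x\in Q$. Suppose that for every maximal ideal $\fm$ of $Z$ there is $j$ with $\varphi^j(x)\in\fm Q$. Then $\varphi^j(x)=0$ for some $j$.
\end{lemma}

\begin{proof} Put $Q_j=\sum_{i\ge j}Z\varphi^i(x)$. These submodules are stable under $\varphi$, and their supports decrease. After replacing $x$ by an iterate we may assume that all $Q_j$ have the same support. Suppose that it is non-empty, and let $\fp$ be one of its generic points.

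If $\varphi^j(x)\in\fm Q$, then $\varphi^{j+i}(x)\in\fm^{\ell^i}Q$. By the Artin--Rees lemma this element lies in $\fm Q_0$ for large $i$. So $\varphi$ is nilpotent on $Q_0/\fm Q_0$ for every $\fm$.

The module $Q_0/\fp Q_0$ is free, of some rank $d$, over a dense open subset of $\operatorname{Spec}Z/\fp$. A nilpotent semilinear endomorphism of a $d$-dimensional $C$-vector space has zero $d$-th power. Therefore $\varphi^d(x)$ vanishes at every closed point of that open subset, and so $\varphi^d(x)\in\fp(Q_0)_\fp$. It follows that $\varphi^{d+i}(x)\in\fp^{\ell^i}(Q_0)_\fp$. This is zero for large $i$, because $(Q_0)_\fp$ has finite length. Hence $(Q_j)_\fp=0$ for large $j$, a contradiction.
\end{proof}

For any associative $C$-algebra $A$, the map $f\mapsto f^\ell$ induces an additive endomorphism $\varphi$ of $\overline A=A/[A,A]$, as Brauer observed. On a finite-dimensional module we have $\tr(f^\ell)=\tr(f)^\ell$.

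\begin{corollary}\label{cor:frob} Assume Proposition \ref{prop:main}, and let $A=H_C(G,K)$.
\begin{enumerate}
\item If $\Phi$ is a good form of level $K$, then $\Phi^{\ell^j}$ is the trace of an element of $A$ for all large $j$.
\item If $f\in\overline A$ has trace zero on all irreducible representations, then $\varphi^j(f)=0$ for large $j$.
\end{enumerate}
\end{corollary}

\begin{proof} Let $Z$ be the image of $\fZ$ in $A$. By \ref{F1} it is finitely generated and $A$ is finite over it. Recall that $\pi\mapsto\pi^K$ is exact, and matches the irreducible $\pi$ such that $\pi^K\ne0$ with the simple $A$-modules.

(1) Take the pairs of Proposition \ref{prop:main}, discarding those with $i_{L_j}(\sigma_j)^K=0$, and put $S=\prod_jC[\Lambda_{L_j}]$. The maps \eqref{eq:center} make $S$ a finite $Z$-algebra. Taking traces on the families $i_{L_j}(\sigma_j\chi)$ gives a $Z$-linear map $T:\overline A\to S$ with $T(\varphi(f))=T(f)^\ell$. The values of $\Phi$ on these families define an element $x\in S$.

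Let $\fm$ be a maximal ideal of $Z$. The characters of the simple modules of the finite-dimensional algebra $A/\fm A$ are linearly independent. So there is $f\in A$ whose trace agrees with $\Phi$ on all of these modules. Then $x-T(f)$ vanishes at every point of $\operatorname{Spec}S$ above $\fm$, and so $(x-T(f))^{\ell^j}\in\fm S$ for some $j$. Lemma \ref{lem:nil} thus applies to the class of $x$ in $Q=S/T(\overline A)$, with the $\ell$-th power map. It gives $x^{\ell^j}\in T(\overline A)$ for large $j$. This proves (1), because every irreducible $\pi$ with $\pi^K\neq0$ belongs to one of the families.

(2) The fiber $\overline A/\fm\overline A$ is the cocenter of $A/\fm A$. An element of $A/\fm A$ with trace zero on all simple modules is a sum of commutators and of an element of the radical. Its class is therefore killed by a power of $\varphi$. Now apply Lemma \ref{lem:nil} to $Q=\overline A$.
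\end{proof}

Next we locate $\cK(G)$ in the cocenter. Let $\Omega\subset G_0$ be the set of elements that topologically generate a compact group of pro-order prime to $\ell$. It meets a compact open subgroup $U$ in a union of cosets of any open normal pro-$p$ subgroup of $U$. So $\Omega$ is open and closed in $G_0$, and hence in $G$.

An indecomposable projective representation of $U$ is cut out by an idempotent of $H_C(U)$, which lifts to $H_\bW(U)$. Let $\rk(P)$ be the class of the lift in the cocenter; this is the Hattori--Stallings rank. It is compatible with induction and conjugation. Its reduction modulo $\ell$ is fixed by $\varphi$, and has trace $m(P)\bmod\ell$.

\begin{lemma}\label{lem:rank} The rank induces an isomorphism $\cK(G)\otimes\bW\to\bH_\bW(\Omega)$.
\end{lemma}

\begin{proof} Let $\Gamma$ be a finite group. The ranks of its indecomposable projective modules are supported on $\ell$-regular classes, and they are dual to the irreducible Brauer characters. The table of Brauer characters is invertible over $\bW$, since it is square and its rows remain independent modulo $\ell$; see \cite[\S18]{Ser77}. So these ranks form a basis of the free $\bW$-module on the $\ell$-regular classes.

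Apply this to the quotients of $U$ by open normal pro-$p$ subgroups. We find that $K_0(U)\otimes\bW$ is the module of $U$-coinvariants of the elements of $H_\bW$ supported on $U\cap\Omega$. The compact open sets $U\cap\Omega$ cover $\Omega$, and this cover is stable under finite intersections. Hence the direct sum over $U$ of the modules of elements supported on $U\cap\Omega$, modulo the relations given by the inclusions $U\subset U'$, is the module of elements supported on $\Omega$. Taking $G$-coinvariants gives the lemma.
\end{proof}

Let $R_n$ be the quotient of $R(G)$ by $\Rd$ and by the irreducible representations with no non-zero $I_n$-fixed vector. The rigid forms of level $I_n$ are the homomorphisms out of $R_n$. By Proposition \ref{prop:main}, $R_n$ is a finitely generated abelian group.

\begin{proof}[Proof of Theorem \ref{thm:main}] We begin with surjectivity. Let $\Phi\in\Hom(R_n,\Fl)$. It is a good form and $\Phi^\ell=\Phi$. By Corollary \ref{cor:frob}(1) it is the trace of some $f\in H_C(G,I_n)$. The class $\varphi(f)-f$ has trace zero. By Corollary \ref{cor:frob}(2), after replacing $f$ by a power $f^{\ell^j}$, we have $\varphi(f)=f$ in $\bH_C$.

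We claim that
\begin{equation}\label{eq:newton}
\varphi\big(\bH_C(G_t)\big)\subset\bH_C(G_{\ell t})\qquad\text{for all }t\ge0.
\end{equation}
Indeed, any function supported on $G_t$ is a finite sum of functions supported on sets $X$ so small that the $\ell$-fold product set $X\cdots X$ lies in $G_{\ell t}$. The claim follows because $\varphi$ is additive.

Write $f=\sum_tf_t$ with $f_t\in\bH_C(G_t)$. By \eqref{eq:newton} we have $f_t=\varphi(f_{t/\ell})$. Only finitely many $f_t$ are non-zero, so $f_t=0$ for all $t>0$. Now \ref{F5} gives $f=\sum_ih_i$ in $\bH_C$ with $h_i\in H_C(U_i,I_n)$. Therefore
\[
\Phi(\pi)=\sum_i\sum_\tau\tr\tau(h_i)\cdot m_\tau(\pi),
\]
where $\tau$ runs over the irreducible representations of $U_i$ with $\tau^{I_n}\neq0$. These $m_\tau$ lie in $\Hom(R_n,\Z)$. We have shown that $\Phi$ lies in the $C$-span of their reductions, and hence in the $\Fl$-span.

So the reductions of these $m_\tau$ span $\Hom(R_n,\Fl)$. In particular every homomorphism $R_n\to\Fl$ lifts to $\Z$, which means that
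\begin{equation}\label{eq:free}
R_n\otimes\Zl\ \text{ is free of finite rank.}
\end{equation}
By Nakayama's lemma the $m_\tau$ span $\Hom(R_n,\Zl)$. Letting $n$ vary gives surjectivity over $\Fl$ and $\Zl$.

We turn to injectivity. Let $x\in\cK(G)\otimes\Zl$ satisfy $m(x)\equiv0\bmod\ell$. The image of $\rk(x)$ in $\bH_C$ has trace zero and is fixed by $\varphi$. It vanishes by Corollary \ref{cor:frob}(2). Since $\bH_\bW(\Omega)$ is a direct summand of $\bH_\bW$, Lemma \ref{lem:rank} shows that $x$ is divisible by $\ell$. This is the injectivity over $\Fl$.

Suppose now that $m(x)=0$. Repeating the last argument, we see that $x$ is divisible by every power of $\ell$. Choose $K$ such that $\rk(x)$ is represented in $H_\bW(G,K)$. Take $e$ and $K'$ as in \ref{F4}, and $n$ with $I_n\subset K'$. The ideal $eH_\bW$ is contained in the two-sided ideal generated by the unit of $H_\bW(G,I_n)$. So $e\bH_\bW$ is contained in the image of $H_\bW(G,I_n)$.

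Consider the endomorphism of $\bH_\bW$ given by $e$ followed by the projection to $\bH_\bW(G_0)$. It fixes $\rk(x)$, and by \ref{F5} its image is a finitely generated $\bW$-module. In such a module only $0$ is divisible by every power of $\ell$. Thus $\rk(x)=0$, and $x=0$ because $\bW$ is faithfully flat over $\Zl$.

The statement over $\Q$ follows by inverting $\ell$, since each $R_n$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:num}] The ``if'' parts hold because the $m_\tau$ are rigid. For the converse, choose $K$ such that every constituent of $\pi$ has non-zero $K$-fixed vectors. Take $e$ and $K'$ as in \ref{F4}, and $I_n\subset K'$. By Theorem \ref{thm:main} and \eqref{eq:free}, the image of $\pi$ in $R_n$ has finite order prime to $\ell$ in case (1), and lies in $\ell^jR_n$ in case (2).

The idempotent $e$ acts on $R(G)$. It fixes $\pi$ and kills the irreducible representations without $I_n$-fixed vectors. It also preserves $\Rd$, because its image under each map \eqref{eq:center} is $0$ or $1$. Applying $e$ to the relation in $R_n$ gives the required relation in $R(G)$.
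\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PW}] We decompose a good form in a way that mirrors He's Newton decomposition of the cocenter \cite{He18}. For a good form $\Phi$, a Levi subgroup $L$ and $\sigma\in R(L)$, write
\[
\Phi(i_L(\sigma\chi))=\sum_{\lambda\in\Lambda_L}\Phi_{L,\lambda}(\sigma)\,\chi(\lambda).
\]
The $\Phi_{L,\lambda}$ are forms on $R(L)$, of a level independent of $\lambda$. We set $\Phi_{L,\lambda}=0$ for $\lambda\in\fa\setminus\Lambda_L$. For $w\in W$ and $L\subset M$ we have
\begin{align}
\Phi_{wL,w\lambda}(w\sigma)&=\Phi_{L,\lambda}(\sigma),\label{eq:weyl}\\
\Phi_{M,v}\big(i_L^M(\sigma\chi)\big)&=\sum_{\lambda\in\Lambda_L,\ \pr_M\lambda=v}\Phi_{L,\lambda}(\sigma)\,\chi(\lambda).\label{eq:trans}
\end{align}
Let $E(\Phi)\subset\fa$ be the set of $\lambda$ such that $\Phi_{L,\lambda}\neq0$ for some $L$. It is finite, by \eqref{eq:trans} and Proposition \ref{prop:main} applied to each $M$. We say that $\Phi$ is {\bf pure of weight $v$} if $v\in\Lambda_G$ and $E(\Phi)\subset\{v\}$.

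Suppose first that $\Phi$ is pure of weight $v$ and has level $K$. Then $\Phi^{\ell^a}$ is pure of weight $v'=\ell^av$, and the class of $v'$ in $G/Z(G)G^0$ has order prime to $\ell$. Choose $b\ge1$ and $z\in Z(G)$ with image $(\ell^b-1)v'$ in $\Lambda_G$. Let $V$ be the space of good forms of level $K$ that are pure of weight $v'$. It is finite-dimensional by Proposition \ref{prop:main}. For $\Theta\in V$ and irreducible $\pi$ with central character $\omega_\pi$, put
\[
(u\Theta)(\pi)=\omega_\pi(z)^{-1}\,\Theta(\pi)^{\ell^b}.
\]
Then $u\Theta$ is pure of weight $\ell^bv'-(\ell^b-1)v'=v'$. So $u$ is an injective semilinear endomorphism of $V$, and is therefore bijective. Multiplying a trace by $\omega_\pi(z)^{-1}$ gives a trace, namely that of a central translate of the test function. By Corollary \ref{cor:frob}(1), applied to a basis of $V$, the space $u^jV$ consists of traces for large $j$. Since $u^jV=V$, the form $\Phi^{\ell^a}$ is a trace.

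Now let $\Phi$ be any non-zero good form. Choose $v\in E(\Phi)$ of maximal length. Let $M$ be the Levi subgroup whose roots are those vanishing on $v$. Then $W_M$ is the stabilizer of $v$ in $W$, and $v\in\fa_L$ if and only if $L\subset M$. As $v$ lies in some $\Lambda_L$, we have $v=\pr_Mv\in\Lambda_M$. Any $\lambda\ne v$ with $\pr_M\lambda=v$ is longer than $v$. So \eqref{eq:trans} becomes
\begin{equation}\label{eq:pure}
\Phi_{M,v}\big(i_L^M(\sigma\chi)\big)=\Phi_{L,v}(\sigma)\,\chi(v)\qquad(L\subset M),
\end{equation}
where the right side is read as $0$ if $v\notin\Lambda_L$. Thus $\Phi_{M,v}$ is a good form on $R(M)$, pure of weight $v$. Choose a parabolic subgroup $P$ with Levi factor $M$, and put
\[
\Phi'=\Phi_{M,v}\circ r_P.
\]
Since $N_M$ divides $N_G$, the pure case for $M$ and \ref{F3} show that $(\Phi')^{\ell^a}$ is a trace. In particular $\Phi'$ has a level.

Let $L$ be any Levi subgroup and $\sigma\in R(L)$. The geometric lemma and \eqref{eq:pure} give
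\[
\Phi'(i_L(\sigma\chi))=\sum_{w\in W_M\backslash W/W_L}\Phi_{M\cap wL,\,v}(w\sigma_w)\cdot\chi\big(\pr_L(w^{-1}v)\big),
\]
where $\sigma_w$ is a Jacquet module of $\sigma$ for the Levi subgroup $L\cap w^{-1}M$, and terms with $v\notin\Lambda_{M\cap wL}$ are omitted. Hence $\Phi'$ is good.

The vector $\pr_L(w^{-1}v)$ is shorter than $v$ unless $w^{-1}v\in\fa_L$, that is, unless $wL\subset M$. The double cosets with $wL\subset M$ correspond bijectively to the points $w^{-1}v$ of $Wv\cap\fa_L$. For such $w$ we have $\sigma_w=\sigma$, and by \eqref{eq:weyl} the coefficient is $\Phi_{L,w^{-1}v}(\sigma)$. It follows that
\[
E(\Phi-\Phi')\subset\big(E(\Phi)\setminus Wv\big)\cup\{\lambda\;|\;\lambda\text{ is shorter than }v\}.
\]
A bounded subset of $\fa$ contains only finitely many points of the lattices $\Lambda_L$. So repeating this step leads to a form with $E=\emptyset$, which is zero. Thus $\Phi$ is a finite sum of forms whose $\ell^a$-th powers are traces. Since the $\ell^a$-th power is additive, $\Phi^{\ell^a}$ is a trace.
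\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:main}

The proposition plays the role of the finiteness of discrete infinitesimal characters in \cite{BDK86}. Some care is needed in characteristic $\ell$, because an induced representation can have cuspidal subquotients.

Let $\pi$ be irreducible with $\pi^K\ne0$. It embeds in $i_Q(\rho)$ for some parabolic subgroup $Q$, with Levi factor $M$, and some irreducible cuspidal representation $\rho$ of $M$. The level of $\rho$ is bounded in terms of $K$. By \S\ref{sec:conv} we may write $\rho=\sigma\chi$, with $\chi\in\Psi_M$ and $(M,\sigma)$ in a finite list. We fix $(M,\sigma)$ and let $\chi$ vary.

Let $\alpha$ be a reduced root of the split center of $M$, and $M_\alpha\supset M$ the Levi subgroup with $\fa_{M_\alpha}=\fa_M\cap\ker\alpha$. Let $h_\alpha$ generate the kernel of $\Lambda_M\to\Lambda_{M_\alpha}$. A character of $\Lambda_M$ that is trivial on $h_\alpha$ comes from $\Psi_{M_\alpha}$. So the reducibility of $i_M^{M_\alpha}(\sigma\chi)$ depends only on $\chi(h_\alpha)$. By \ref{F2} it is reducible for only finitely many values of $\chi(h_\alpha)$. Call $\alpha$ {\bf singular} if $i_M^{M_\alpha}(\rho)$ is reducible.

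Let $W_\rho$ be the stabilizer of $\rho$ in $N_G(M)/M$. The vectors of $\fa_M$ that are fixed by $W_\rho$ and killed by all singular roots form the fixed space of a subgroup of $W$. This space is an intersection of root hyperplanes, so it equals $\fa_L$ for a Levi subgroup $L\supset M$. By construction,
\begin{enumerate}[label=(\alph*)]
\item\label{a} every singular root is a root of $L$;
\item\label{b} $W_\rho\subset N_L(M)/M$.
\end{enumerate}
We will prove that
\begin{equation}\label{eq:claim}
\pi=i_L(\tau)\quad\text{for some irreducible constituent $\tau$ of $i_M^L(\rho)$.}
\end{equation}

Let us first see that this suffices. There are finitely many possibilities for $W_\rho$ and for the set of singular roots, so we may fix both. Then $\chi(h_\alpha)$ lies in a finite set for each singular $\alpha$. For $w\in W_\rho$ we have $w\sigma\cong\sigma\otimes\chi\,(w\chi)^{-1}$. Comparing central characters confines $\chi\,(w\chi)^{-1}$ to a finite set. The singular $h_\alpha$ and the groups $(w-1)\Lambda_M$, for $w\in W_\rho$, generate a subgroup of finite index in the kernel of $\Lambda_M\to\Lambda_L$. Hence there are finitely many possibilities for the restriction of $\chi$ to that kernel. In other words, $\chi$ lies in finitely many cosets of the image of $\Psi_L$. Therefore $\tau$ lies in finitely many $\Psi_L$-orbits, as required.

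It remains to prove \eqref{eq:claim}. Call an irreducible representation of $G$ or of $L$ {\bf visible} if $\rho$ is a constituent of its Jacquet module along some parabolic subgroup with Levi factor $M$. Fix a parabolic subgroup $P=LN$ of $G$.

\begin{enumerate}[label=(\roman*)]
\item\label{i} {\it A visible constituent $\pi'$ of $i_M(\rho)$ embeds in $i_P(i^L_{Q_L}\rho)$ for some parabolic subgroup $Q_L$ of $L$ with Levi factor $M$. Moreover $r_P(\pi')$ has a visible constituent.}

Since $\rho$ is cuspidal, the geometric lemma shows that the Jacquet modules of $i_M(\rho)$ for $M$ have only conjugates of $\rho$ as constituents. One of the Jacquet modules of $\pi'$ for $M$ is non-zero, and so has a conjugate of $\rho$ as a quotient. By Frobenius reciprocity and conjugation, $\pi'$ embeds in $i_{Q'}(\rho)$ for some $Q'$ with Levi factor $M$.

Put $Q_L=Q'\cap L$. A minimal gallery of parabolic subgroups from $Q'$ to $Q_LN$ crosses only walls $\alpha$ that are not roots of $L$. By \ref{a} these are not singular. At such a wall the two representations of $M_\alpha$ induced from $\rho$ are irreducible and have the same class, so they are isomorphic. Hence $i_{Q'}(\rho)\cong i_P(i^L_{Q_L}\rho)$.

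The embedding gives a non-zero map $r_P(\pi')\to i^L_{Q_L}\rho$. An irreducible subrepresentation of its image is visible, again by Frobenius reciprocity.

\item\label{ii} {\it Let $\tau$ be a constituent of $i_M^L(\rho)$, and write $r_Pi_P(\tau)=\tau+E_\tau$ in $R(L)$. Then $E_\tau$ is effective and has no visible constituent.}

Effectivity follows from the geometric lemma. Let $Q_L$ be any parabolic subgroup of $L$ with Levi factor $M$. The multiplicity of $\rho$ in $r_{Q_L}r_P\,i_M(\rho)$ is $|W_\rho|$. By \ref{b}, its multiplicity in $r_{Q_L}i_M^L(\rho)$ is also $|W_\rho|$. The difference of these two classes is the sum of the effective classes $r_{Q_L}E_\tau$ over the constituents $\tau$ of $i_M^L(\rho)$. So $\rho$ occurs in none of them.
\end{enumerate}

Our $\pi$ is visible. By \ref{i} and the exactness of $i_P$, it embeds in $i_P(\tau)$ for some constituent $\tau$ of $i_M^L(\rho)$. By \ref{i} and \ref{ii}, $\tau$ is visible, and $i_P(\tau)$ has exactly one visible composition factor, counted with multiplicity. That factor is $\pi$.

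Suppose that $i_P(\tau)/\pi$ is non-zero, and let $\pi'$ be an irreducible quotient of it. Second adjointness gives an embedding $\tau\hookrightarrow r_{\bar P}(\pi')$. As $\tau$ is visible, so is $\pi'$. This is a second visible composition factor, which is impossible. Thus $\pi=i_P(\tau)$.

This establishes \eqref{eq:claim} and Proposition \ref{prop:main}. With it, Theorems \ref{thm:main} and \ref{thm:PW} are proved. \qed

\section{Additional remarks}\label{sec:add}

We now return to the setting of \cite{Tsa25}, so that $p$ is very large, and we use its notation $G_{x\ge r}$, $G_{x>r}$ and $G_{x=r}$ for Moy--Prasad subgroups and their quotients. The coefficients $c_{\cO}(\pi,\psi)$ extend linearly to $R(G)\otimes\Q$. The next statement says that, among the expansions so obtained, integrality of multiplicities is the only obstruction at $\ell$ to coming from a virtual representation.

\begin{corollary} Assume the hypotheses of \cite{Tsa25}. Let $\pi\in R(G)\otimes\Q$ and $r_0\ge0$. Suppose that $m_\tau(\pi)\in\Zl$ for every point $x$ of the building and every irreducible representation $\tau$ of $G_{x>r_0}$. Then there is $\pi'\in R(G)\otimes\Zl$ with $c_{\cO}(\pi',\psi)=c_{\cO}(\pi,\psi)$ for all nilpotent orbits $\cO$.
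\end{corollary}

\begin{proof} Choose $r>r_0$ bounding the depths of the constituents of $\pi$. By \cite[Corollary 7]{Tsa25} there are finitely many irreducible representations $\tau_i$ of groups $G_{x_i=r}$ such that, on representations of depth at most $r$, each $c_{\cO}$ is a fixed rational combination of the $m_{\tau_i}$. Here we view $\tau_i$ as a representation of $G_{x_i\ge r}$.

The set $X=\bigcup_xG_{x>r_0}$ is invariant, open and closed \cite{AD02}, and it lies in $\Omega$. By Lemma \ref{lem:rank}, pairing with $\pi$ is a linear map $\bH_\bW(\Omega)\to\bW[1/\ell]$. It is integral on the summand $\bH_\bW(X)$, which is spanned by the ranks of the irreducible representations of the groups $G_{x>r_0}$. Restrict the map to this summand and extend it by zero. This gives $\Theta:\cK(G)\otimes\bW\to\bW$ with $\Theta(\tau_i)=m_{\tau_i}(\pi)$.

Take $n$ such that all $m_{\tau_i}$ have level $I_n$. Theorem \ref{thm:main} embeds $\Hom(R_n,\Zl)$ in $\cK(G)\otimes\Zl$. By \eqref{eq:free}, the restriction of $\Theta$ to it is evaluation at an element of $R_n\otimes\bW$. So the finite linear system $m_{\tau_i}(\pi')=m_{\tau_i}(\pi)$ has a solution $\pi'$ in $R(G)\otimes\bW$, and by faithful flatness it has one in $R(G)\otimes\Zl$. Irreducible representations of depth greater than $r$ contain no $\tau_i$, so we may delete them from $\pi'$. Then $\pi'$ and $\pi$ have the same coefficients.
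\end{proof}

In the remaining remarks $p$ is again arbitrary.

\begin{remark}\label{rmk:sharp} The exponent in Theorem \ref{thm:PW} cannot be lowered in general. Let $G=D^\times$, where $D$ is a central division algebra of index $n=\ell^a>2$. Then $W$ is trivial and $N_G=n$.

By Zsigmondy's theorem there is a prime modulo which $q$ has order $n$. It differs from $\ell$, as $n\nmid\ell-1$. Let $\theta:\mathbb{F}_{q^n}^\times\to C^\times$ have this prime as its order. Inflate $\theta$ to $\cO_D^\times$, and extend it to $F^\times\cO_D^\times$ trivially on a uniformizer $\varpi$ of $F$. Its $n$ conjugates are distinct, so it induces an irreducible representation $\sigma$ of $G$.

Let $\chi_z$ be the unramified character that sends a uniformizer of $D$ to $z\in C^\times$. Then $\varpi$ acts on $\sigma\chi_z$ by $z^n$. Since $z\mapsto z^n$ is injective on $C^\times$, the representations $\sigma\chi_z$ are pairwise non-isomorphic. We can therefore define a good form by $\Phi(\sigma\chi_z)=z$, with $\Phi=0$ on all other irreducible representations.

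The character of $\sigma$ vanishes outside $F^\times\cO_D^\times$. So every trace restricts on this family to a Laurent polynomial in $z^n$. Thus $\Phi^{\ell^b}$ is not a trace for any $b<a$.
\end{remark}

\begin{remark} By Theorem \ref{thm:main} and Lemma \ref{lem:rank}, $\bH_\bW(\Omega)$ is the increasing union of the finite free modules $\Hom(R_n,\bW)$, each saturated in the next. It is therefore free. Hence every $C$-valued invariant distribution on $\Omega$ lifts to a $\bW$-valued one. This holds in every characteristic of $F$, and the proof makes no use of orbital integrals.
\end{remark}

\begin{remark} Two questions are left open. When $\ell\mid N_G$, Theorem \ref{thm:PW} shows that the quotient of the good forms by the traces is killed by the $\ell^a$-th power map, but we do not compute that quotient. Also, the argument for Theorem \ref{thm:main} is special to the prime $\ell$, and we make no claim of integrality at other primes.
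\end{remark}

\end{document}
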